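# Optimal Deletion-Robust Summaries for Monotone Submodular Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deletion-robust summaries for monotone submodular maximization under a cardinality constraint $k$. A small subset of the ground set is stored, an adversary deletes up to $\tau$ elements, and a solution must be chosen from the stored elements that remain. We show that the best ratio a small summary can guarantee is $\rho=(1+1/e)/2\approx0.684$. For every $\epsilon>0$ we construct deterministically a summary of $O_\epsilon(k+\tau)$ elements with ratio $\rho-\epsilon$, even if the adversary sees the summary. Ratio $\rho+\epsilon$ requires size exponential in $\min\{k,\tau\}$, even against an oblivious adversary. The best previous ratio was $2/3$, due to Feldman, Norouzi-Fard, Svensson and Zenklusen, with summaries whose size grows at least as $k\tau$. Our construction, like theirs, takes exponential time. In polynomial time we reduce the size needed for their ratio $0.514$ from $O(k\tau)$ to $O(k+\tau/\epsilon^2)$, at a loss of $\epsilon$. Finally, against an oblivious adversary the threshold remains $\rho$ for a budget constraint and is $1/2$ for general independence systems.

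## 1 Introduction

Let $N$ be a finite ground set, let $f:2^N\to\mathbb R$ satisfy $f(\emptyset)=0$, and write $f(A|S)=f(A\cup S)-f(S)$. The function is *monotone submodular* if $f(A|S)$ is non-negative and never increases as $S$ grows. For $U\subseteq N$, define
$$\operatorname{opt}(U)=\max_{S\subseteq U,\ |S|\le k}f(S).$$
The greedy algorithm approximates $\operatorname{opt}(N)$ within $1-1/e$ [14]. Often, however, most of $N$ has to be discarded before we know which elements will still be available.

**Data summarization** [11, 12]: A few representative records of a large data set are kept. Some owners later withdraw their records, and the rest of the data can no longer be consulted.

**Recommendation** [5, 13]: A short list of candidate items is prepared in advance. A user then rules out some items, and the recommendation must come from those left on the list.

We call $W\subseteq N$ an *$\alpha$-summary* if
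$$\operatorname{opt}(W-Z)\ \ge\ \alpha\operatorname{opt}(N-Z)\qquad\text{for all }Z\subseteq N,\ |Z|\le\tau .$$
Here $Z$ may depend on $W$. A *randomized $\alpha$-summary* is a random set $W$ that satisfies the inequality in expectation for each fixed $Z$. This weaker notion models an oblivious adversary. How large can $\alpha$ be if $W$ is to be small?

**Previous work.** Orlin, Schulz and Udwani [15] gave the first constant-factor results for a one-stage problem, in which the solution itself is fixed before the deletions (see also [3]). They did not consider summaries.

For summaries, Mirzasoleiman et al. [12] obtained ratio $1/2-\epsilon$ with size $\tilde O(k\tau)$. Mitrović et al. [13] obtained a smaller constant with size $(k+\tau)\operatorname{polylog}k$. Kazemi et al. [11] gave randomized $(1/2-\epsilon)$-summaries of size $O(k+\tau\log k/\epsilon^2)$. For matroids, Dütting et al. [5] gave randomized summaries of that size with ratio $1/3.582-\epsilon$, or $1/3-\epsilon$ with unlimited time.

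The best ratios we know of are those of Feldman et al. [8], who convert two-player communication protocols into summaries. In exponential time they reach $2/3$ with size $O(\tau k^2)$, and $2/3-\epsilon$ with size $O(\tau k\log k/\epsilon)$. In polynomial time they reach $0.514$ with size $O(\tau k)$. They prove that $2/3$ is optimal for protocols, and leave the tight ratio for the robust problem open. The ratio $2/3$ is also optimal in the related model of constant recourse [6], where the polynomial-query threshold is $2-\sqrt2$ [10].

**Our contributions:** We settle the question for unrestricted computation. Let
$$\rho=\tfrac12\left(1+\tfrac1e\right)=0.6839\ldots$$
Every instance has a $(\rho-\epsilon)$-summary of size $2^{O(1/\epsilon^2)}(k+\tau)$ (Theorem 11), and a randomized one of size $O(k/\epsilon+\tau/\epsilon^2)$ (Theorem 5). Exceeding $\rho$ by a constant requires size $2^{\Omega(\min\{k,\tau\})}$, even with randomization (Theorem 2). Summaries are therefore strictly more powerful than two-player protocols. We also obtain ratio $0.514-\epsilon$ with linear size in polynomial time (Theorem 9), but we do not determine the best polynomial-time ratio.

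The plan comes from [15]. There, only a small part of a solution is critical, and once that part is protected by copies, deletions elsewhere do little harm. When true copies do not exist, substitutes are made by selecting again while ignoring the earlier choices. We protect the critical elements of all solutions at once, using a single small core. As a result, $O_\epsilon(1+\tau/k)$ substitutes suffice, where [8, 12] use at least $\tau+1$. We then determine exactly how much value a substitute retains, which gives the constant $\rho$.

Section 2 sets up notation and states the impossibility result, whose proof is in the appendix. Section 3 treats first an oblivious adversary and then the general case. Section 4 covers other constraints, and Section 5 lists open questions.

## 2 Preliminaries

### 2.1 Definitions

Throughout, $f$ is monotone submodular, $0<\epsilon\le1/10$, $|N|>\tau$, and $Z$ denotes a set of at most $\tau$ elements. The size of a randomized summary is the largest size in its support. For all sets $S,A,B,Z$, diminishing returns give
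$$f(S\cup A)+f(S\cup B)\ge f(S)+f(A\cup B),\tag{1}$$
$$f((A-Z)\cup B)\ge f(A\cup B)-[f(A)-f(A-Z)].\tag{2}$$
For a random set $A$, let $A^a$ be the union of $a$ independent copies of $A$, with $A^0=\emptyset$. For fixed $S$, the sequence $\mathbb E f(S\cup A^a)$ is concave in $a$. We also recall that $\min\{f,v\}$ is monotone submodular for every $v\ge0$.

The next lemma uses a standard modular lower bound, which also appears in [15].

**Lemma 1.** (i) *If $|A|\le ck$ with $c\ge1$, then $A$ has a subset of at most $k$ elements with value at least $f(A)/c$.*

(ii) *If a random set $Z$ contains each element of a fixed set $A$ with probability at most $\eta$, then $\mathbb E[f(A)-f(A-Z)]\le\eta f(A)$.*

*Proof.* Order $A$, and give each element the weight equal to its marginal value over its predecessors. The weights sum to $f(A)$, and each subset of $A$ has value at least its weight. For (i), keep the $k$ heaviest elements. For (ii), the expected deleted weight is at most $\eta f(A)$. ∎

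### 2.2 Negative Results

Taking $f(S)=|S|$ on a large ground set shows that an $\alpha$-summary with $\alpha>0$ needs at least $\tau+\alpha k$ elements. Linear size is thus the most we can hope for. The following informal example indicates what limits the ratio.

**Example:** Suppose that the optimum after deletion consists of a stored part $B$ and a discarded part $A$, which we must replace. Picture $A$ and its stored substitutes as lines in a plane and $B$ as a point, with value equal to rank divided by 3. If all the substitutes pass through $B$ and $A$ does not, we obtain $2/3$ of the optimum.

A sender who knows nothing about $B$ is exposed to obstacles of this kind. The builder of a summary, however, sees every possible $B$. Two stored lines meet in only one point, and a third line that avoids this point removes the obstacle.

A hard instance must therefore accommodate all deletion scenarios in one function. This is possible at ratio $\rho$.

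**Theorem 2.** *Let $q=\lceil1/\epsilon\rceil$, and suppose that $r=\lfloor\min\{\epsilon k,\tau/q\}\rfloor\ge1$. There is a monotone submodular function for which every randomized summary of size at most $\epsilon\exp(2\epsilon^2r)$ has ratio at most $\rho+5\epsilon$.*

The proof is in Appendix A and makes no assumption about running time.

## 3 Main Results

### 3.1 Special case of an oblivious adversary

Against an oblivious adversary we may assume, by the minimax theorem, that $Z$ has a known distribution. The optimum of $N-Z$ then splits into a random discarded part $A$ and a random stored part $B$. A natural substitute for $A$ is an independent copy of $A$, so we begin by bounding its value.

#### 3.1.1 The value of an independent copy

The correlation gap for monotone submodular functions [1, 4] says that making all elements independent retains a $1-1/e$ fraction of the expected value. We need the sharp constant when only two blocks are made independent. To find it we introduce further copies of both blocks purely for the analysis, in the spirit of the copy argument for entropy inequalities [17].

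For $a\ge1$, define
$$\mu_a=\int_0^1x^{a-1}(1-x)e^{-x}dx,\qquad \lambda_a=\mu_a-\mu_{a+1}=\int_0^1x^{a-1}(1-x)^2e^{-x}dx .$$
Both sequences decrease to $0$, and $\mu_1=1/e$, $\lambda_1=1-2/e$. Put $\lambda_0=1-\rho=(1-1/e)/2$. Then
$$\sum_{a\ge0}\lambda_a=\rho<1,\qquad \sum_{a\ge0}a\lambda_a=1-1/e<1.\tag{3}$$
For $a\ge2$, integrating the derivative of $x^{a-1}(1-x)^2e^{-x}$ over $[0,1]$ gives $(a-1)\lambda_{a-1}=2\mu_a+\lambda_a$. Equivalently,
$$(a-1)\mu_{a-1}=\lambda_a+(a+1)\mu_a.\tag{4}$$

**Lemma 3.** *Let $H(a,b)$, for integers $a,b\ge0$, be bounded, symmetric, and convex in $b$. Set $d_a=H(a+1,0)+H(a,1)-H(a,0)$. Then*
$$H(1,1)\le(1-\rho)H(0,0)+\sum_{a\ge0}\lambda_ad_a .$$

*Proof.* Fix $a\ge2$, and place masses $\lambda_{a-1}-\lambda_a$, $\lambda_a$ and $\mu_a$ at the points $0$, $1$ and $a+1$. The total mass is $\mu_{a-1}$, and by (4) the mean is $a-1$. Convexity gives
$$\mu_{a-1}H(a,a-1)\le(\lambda_{a-1}-\lambda_a)H(a,0)+\lambda_aH(a,1)+\mu_aH(a,a+1).$$
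Define $G_a=\mu_aH(a,a+1)-\lambda_aH(a+1,0)$ for $a\ge1$. By symmetry, the inequality says that $G_{a-1}\le G_a+\lambda_ad_a$. Since $G_a\to0$, it follows that $G_1\le\sum_{a\ge2}\lambda_ad_a$.

Next, $H(1,2)\ge2H(1,1)-H(1,0)$ and $H(2,0)=H(1,0)-H(1,1)+d_1$. Hence
$$G_1\ge(2\mu_1+\lambda_1)H(1,1)-(\mu_1+\lambda_1)H(1,0)-\lambda_1d_1 .$$
Here $2\mu_1+\lambda_1=1$ and $\mu_1+\lambda_1=2\lambda_0$. Combining the two bounds on $G_1$ and substituting $2H(1,0)=H(0,0)+d_0$ proves the lemma. ∎

**Corollary 4.** *Let $(A,B)$ be a pair of random sets with any joint distribution, and let $A'$ be a copy of $A$ that is independent of the pair. Then $\mathbb E f(A'\cup B)\ge\rho\,\mathbb E f(A\cup B)$.*

*Proof.* Let $V=\mathbb E f(A\cup B)$ and $h(a,b)=V-\mathbb E f(A^a\cup B^b)$, where all copies are independent. Then $h$ is bounded and convex in each argument. Applying (1) to $S=A^a$ and a fresh pair $(A,B)$ gives $h(a+1,0)+h(a,1)\le h(a,0)$. The same holds with the two arguments exchanged.

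Thus $H(a,b)=\frac12(h(a,b)+h(b,a))$ has $d_a\le0$ for all $a$. Lemma 3 gives $h(1,1)\le(1-\rho)V$. ∎

#### 3.1.2 A randomized summary with ratio $\rho-\epsilon$

We call an element critical if it is likely to be deleted. A similar split by probability is used in stochastic matching [2]. We store all critical elements, together with one substitute for each possible size of the remaining part, up to rounding.

**Theorem 5.** *Every instance has a randomized $(\rho-3\epsilon)$-summary of size at most $(1+1/\epsilon)k+\tau/\epsilon^2$.*

*Proof.* Apply the minimax theorem to the finite game with payoff $\operatorname{opt}(W-Z)-(\rho-3\epsilon)\operatorname{opt}(N-Z)$. It suffices to fix a distribution of $Z$ and find one set $W$ of the stated size with $\mathbb E\operatorname{opt}(W-Z)\ge(\rho-3\epsilon)V$, where $V=\mathbb E\operatorname{opt}(N-Z)$.

Let $K$ consist of the elements deleted with probability more than $\epsilon^2$. Then $|K|\le\tau/\epsilon^2$. For a fixed set $S\subseteq N-K$ with $|S|\le k$, Lemma 1(ii) gives $V\ge(1-\epsilon^2)f(S)$, and therefore
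$$\mathbb E[f(S)-f(S-Z)]\le\epsilon^2V/(1-\epsilon^2).\tag{5}$$

Split an optimal set of $N-Z$ into its part $B$ inside $K$ and its part $A$ outside $K$. Call $t=\lfloor|A|/(\epsilon k)\rfloor$ the type of $Z$. There are at most $1+1/\epsilon$ types. For each type of positive probability, apply Corollary 4 to the conditional distribution and fix a best outcome $A_t$ of the copy. Then
$$\mathbb E[f(A_t\cup B)\mid t]\ge\rho\,\mathbb E[f(A\cup B)\mid t].$$
Let $W=K\cup\bigcup_tA_t$.

When $Z$ has type $t$, the set $(A_t-Z)\cup B$ lies in $W-Z$ and has at most $(1+\epsilon)k$ elements. By (2), and by (5) summed over all types, its expected value is at least
$$\rho V-(1+1/\epsilon)\frac{\epsilon^2V}{1-\epsilon^2}\ge(\rho-2\epsilon)V .$$
Lemma 1(i) loses a factor $1+\epsilon$, leaving at least $(\rho-3\epsilon)V$. ∎

### 3.2 An adversary who sees the summary

Two difficulties now arise. The adversary can delete the few most valuable elements of every substitute. There is also no distribution from which to draw copies. We address these in turn, using the parameters
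$$\sigma=\epsilon^2k/16,\qquad m=\lfloor\tau/\sigma\rfloor+1.$$
Among any $m$ disjoint sets, at least one has fewer than $\sigma$ elements in $Z$. Note also that $mk\le k+16\tau/\epsilon^2$.

#### 3.2.1 Protecting the critical elements

For $\theta>0$, call a set $X$ *$\theta$-spread* if $f(T)\ge\theta|T|$ for all $T\subseteq X$. This is the independence condition for matroids induced by submodular functions [7], although we do not need a matroid structure.

A spread set has room for about $w/\theta$ copies of an element of value $w$. More valuable elements therefore receive more copies, as in the geometric copying scheme of [15]. The following lemma shows that this protection does not depend on exact copies being available.

**Lemma 6.** *Let $X$ be a maximal $\theta$-spread subset of $U$. For all $Y\subseteq U-X$ and all $Z$,*
$$f(Y|X-Z)\le\theta\,(|Y|+|X\cap Z|).$$

*Proof.* We show by induction on $|Y|$ that some $T\subseteq X$ satisfies $f(T\cup Y)\le\theta(|T|+|Y|)$. For $Y=\emptyset$, take $T=\emptyset$.

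Suppose that $T$ works for $Y$, and let $y\in U-X-Y$. By maximality, some $T'\subseteq X$ has $f(T'+y)<\theta(|T'|+1)$. The sets $T\cup Y$ and $T'+y$ intersect in $T\cap T'$, whose value is at least $\theta|T\cap T'|$. Submodularity gives
$$f(T\cup T'\cup Y+y)\le\theta(|T\cup T'|+|Y|+1),$$
which completes the induction. For the resulting $T$,
$$f(Y|X-Z)\le f(Y|T-Z)\le f(T\cup Y)-f(T-Z)\le\theta(|Y|+|T\cap Z|).\qquad∎$$

We now build spread sets repeatedly, each time ignoring those already built. Let $\Delta$ be the $(\tau+1)$-th largest singleton value, and let $\ell=\lfloor\epsilon k\rfloor$.

> **Algorithm 1: The core**
>
> 1. If $\sigma<1$ or $\Delta=0$, output the $\tau$ elements of largest singleton value as $C$. Otherwise set $\theta=\Delta/\ell$.
> 2. For $i=1,\dots,2m$, grow a $\theta$-spread set $X_i\subseteq N-\bigcup_{j<i}X_j$ from $\emptyset$, until it has $\ell$ elements (it is *full*) or is maximal.
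> 3. If at least $m$ of the sets are full, double $\theta$ and repeat Step 2 from scratch.
> 4. Output $C=\bigcup_iX_i$.

**Lemma 7.** *Algorithm 1 runs in polynomial time, and $|C|\le2\epsilon k+32\tau/\epsilon$. Let $v=\operatorname{opt}(N-Z)$, and suppose that a set $S$ satisfies*
$$|S|\le(1+\epsilon)k,\qquad|S\cap Z|\le\sigma,\qquad S\cap Z\cap C=\emptyset .$$
*Then we can find in polynomial time a subset of $(S\cup C)-Z$ with at most $k$ elements and value at least $(f(S)-\epsilon v)/(1+2\epsilon)$.*

*Proof.* Let $Y=S\cap Z$. If $\sigma<1$ or $\Delta=0$, then $f(Y)=0$, and we apply Lemma 1(i) to $S-Z$. Otherwise $\ell\ge\epsilon k/2\ge2\sigma$.

Spreadness can be tested by minimizing the submodular function $f(T)-\theta|T|$, which takes polynomial time [16]. Once $\theta>\Delta$, at most $\tau$ elements can belong to spread sets, whereas $m$ full sets contain $m\ell>\tau$ elements. So there are $O(\log k)$ passes. The size bound follows from $|C|\le2m\ell$.

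We claim that the final threshold satisfies $\theta\le4v/\ell$. If it was never doubled, then $\theta\ell=\Delta\le v$. Otherwise the preceding pass produced $m$ disjoint full $(\theta/2)$-spread sets. One of them retains at least $\ell-\sigma\ge\ell/2$ elements outside $Z$, so $v\ge\theta\ell/4$.

In the final pass, at least $m$ sets are maximal. Choose one, $X$, with $|X\cap Z|\le\sigma$. Since $Y$ avoids $C$, Lemma 6 applies and gives
$$f(Y|X-Z)\le2\theta\sigma\le\frac{16\sigma v}{\epsilon k}=\epsilon v.$$
Thus $(S\cup X)-Z$ has value at least $f(S)-\epsilon v$. It has at most $(1+2\epsilon)k$ elements, and Lemma 1(i) finishes the proof. ∎

#### 3.2.2 Ratio $0.514-\epsilon$ in polynomial time

The core already improves the reduction from protocols to summaries. We use the following result.

**Lemma 8 (Feldman, Norouzi-Fard, Svensson, Zenklusen [8]).** *There are two deterministic polynomial-time algorithms with the following property. Given $U$, the first selects a message $M(U)\subseteq U$ of $O(k)$ elements. Given $M(U)$ and any set $U'$ disjoint from $U$, the second finds $S\subseteq M(U)\cup U'$ with $|S|\le k$ and $f(S)\ge0.514\operatorname{opt}(U\cup U')$.*

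**Theorem 9.** *A $(0.514-3\epsilon)$-summary $W$ of size $O(k+\tau/\epsilon^2)$ can be computed in polynomial time. Given $Z$, a solution attaining this ratio can be found in polynomial time by evaluating $f$ on subsets of $W$.*

*Proof.* Let $W_0=C$. For $i=1,\dots,m$, let $M_i=M(N-W_{i-1})$ and $W_i=W_{i-1}\cup M_i$. Output $W=W_m$.

Given $Z$, choose $i$ with $|M_i\cap Z|\le\sigma$. Apply Lemma 8 with $U=N-W_{i-1}$ and $U'=W_{i-1}-Z$. Since $U\cup U'\supseteq N-Z$, the resulting set $S$ has value at least $0.514\operatorname{opt}(N-Z)$. Moreover $S\cap Z\subseteq M_i$, so Lemma 7 applies. ∎

#### 3.2.3 Ratio $\rho-\epsilon$ with linear size

Without a distribution, we collect substitutes one at a time, each from a scenario in which the current summary fails. A scenario can use only the substitutes collected before it. We therefore need an ordered version of Corollary 4. Its proof uses an auxiliary potential, in the manner of non-oblivious local search [9]. Let $L=2^{\lceil8/\epsilon^2\rceil}$.

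**Lemma 10.** *Let $(A_1,B_1),\dots,(A_L,B_L)$ be pairs of sets with $f(A_j\cup B_j)\ge v>0$ for all $j$. Then there are indices $i<j$ with $f(A_i\cup B_j)\ge(\rho-\epsilon)v$.*

*Proof.* Replace $f$ by $\min\{f,v\}/v$, so that $0\le f\le1$ and $f(A_j\cup B_j)=1$. For a distribution $P$ on the indices, let $A_P$ and $B_P$ denote the random sets $A_j$ and $B_j$ with $j\sim P$. Define
$$\Phi(P)=\sum_{a\ge0}\frac{\lambda_a}{a+1}\mathbb E f(A_P^{a+1}),\qquad \Psi(P)=\sum_{a\ge0}\frac{\lambda_a}{a+1}\mathbb E f(B_P^{a+1}).$$
By (3), both are continuous with values in $[0,1]$. For an interval $I$ of indices, let $\Phi(I)$ and $\Psi(I)$ be their maxima over distributions supported on $I$. These maxima are monotone under inclusion.

Put $\eta=\epsilon^2/4$. There is an interval $I$, with left half $I_1$ and right half $I_2$, such that
$$\Phi(I_1)\ge\Phi(I)-\eta\quad\text{and}\quad\Psi(I_2)\ge\Psi(I)-\eta .$$
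Indeed, if an interval fails this test, then $\Phi+\Psi$ drops by more than $\eta$ on one of its halves. Starting from all $L$ indices, this cannot happen $\log_2L\ge2/\eta$ times in succession.

Let $P$ attain $\Phi(I_1)$ and let $Q$ attain $\Psi(I_2)$. The function $\phi(t)=\Phi((1-t)P+tQ)$ satisfies $\phi(t)\le\phi(0)+\eta$ on $[0,1]$. The expectation of a $[0,1]$-valued function of $a+1$ independent samples from this mixture has second derivative at most $2a(a+1)$ in absolute value. Hence $|\phi''|\le2$ by (3).

Taylor's inequality at $t=\epsilon/2$ now gives $\phi'(0)\le\eta/t+t=\epsilon$. Written out, with all samples independent, this is
$$\sum_{a\ge0}\lambda_a\left[\mathbb E f(A_P^a\cup A_Q)-\mathbb E f(A_P^{a+1})\right]\le\epsilon.\tag{6}$$

Define $h(a,b)=1-\mathbb E f(A_P^a\cup B_Q^b)$. Apply (1) to $S=A_P^a$ and the pair $(A_j,B_j)$ with $j\sim Q$. It shows that $h(a+1,0)+h(a,1)-h(a,0)$ is at most the bracket in (6). Therefore
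$$\sum_{a\ge0}\lambda_a[h(a+1,0)+h(a,1)-h(a,0)]\le\epsilon .$$
Exchanging $(A,P,\Phi)$ with $(B,Q,\Psi)$ gives the same bound with the arguments of $h$ reversed. Lemma 3, applied to $H(a,b)=\frac12(h(a,b)+h(b,a))$, yields $h(1,1)\le1-\rho+\epsilon$.

Thus $\mathbb E f(A_i\cup B_j)\ge\rho-\epsilon$ for independent $i\sim P$ and $j\sim Q$. Every such pair has $i<j$. ∎

> **Algorithm 2: A $(\rho-5\epsilon)$-summary**
>
> 1. Let $Z_0$ minimize $\operatorname{opt}(N-Z)$, and let $C$ be the output of Algorithm 1. Set $W=Z_0\cup C$.
> 2. While some $Z$ has $\operatorname{opt}(W-Z)<(\rho-5\epsilon)\operatorname{opt}(N-Z)$, add an optimal set of $N-Z$ to $W$.
> 3. Output $W$.

**Theorem 11.** *Algorithm 2 outputs a $(\rho-5\epsilon)$-summary of size $2^{O(1/\epsilon^2)}(k+\tau)$.*

*Proof.* The ratio follows from the stopping rule, so we only need to count the rounds of Step 2. If $\operatorname{opt}(N-Z_0)=0$, all elements outside $Z_0$ have value zero and there are no rounds. Otherwise, scale $f$ so that $\operatorname{opt}(N-Z_0)=1$.

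Let $Z_j$ be the deleted set chosen in round $j$, and let $v_j=\operatorname{opt}(N-Z_j)$. Split the added optimal set into its previously stored part $B_j$ and its new part $A_j$. The sets $A_j$ are pairwise disjoint and avoid $Z_0\cup C$.

The choice of $Z_0$ gives $v_j\ge1$ and $f(A_j)\le1$. The loop condition gives $f(B_j)<\rho v_j$. Since $v_j\le f(A_j)+f(B_j)$, we obtain
$$1\le v_j<1/(1-\rho)<4 .$$

Say that round $j$ *damages* an earlier round $i$ if $|A_i\cap Z_j|>\sigma$. Each round damages at most $m-1$ earlier rounds. We can thus color the rounds in order with $m$ colors, so that no round damages one of its own color. Subdivide each color according to $\lfloor|A_j|/(\epsilon k)\rfloor$ and $\lfloor v_j/\epsilon\rfloor$. This gives $O(m/\epsilon^2)$ classes.

Suppose that some class contains $L$ rounds. Apply Lemma 10 with $v$ equal to the smallest $v_j$ in the class. We get rounds $i<j$ in the class with
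$$f(A_i\cup B_j)\ge(\rho-\epsilon)(v_j-\epsilon)\ge(\rho-2\epsilon)v_j .$$
The set $S=A_i\cup B_j$ is stored before round $j$, and $|S|\le|A_j|+\epsilon k+|B_j|\le(1+\epsilon)k$. Also, $S\cap Z_j=A_i\cap Z_j$ avoids $C$ and has at most $\sigma$ elements. By Lemma 7, at the start of round $j$,
$$\operatorname{opt}(W-Z_j)\ge\frac{(\rho-3\epsilon)v_j}{1+2\epsilon}\ge(\rho-5\epsilon)v_j .$$
This contradicts the choice of $Z_j$.

There are consequently $O(mL/\epsilon^2)$ rounds, each adding at most $k$ elements. The theorem follows from $mk\le k+16\tau/\epsilon^2$ and the bound on $|C|$. ∎

## 4 Extension to general constraints

We return to an oblivious adversary and let the feasible sets form an independence system, that is, a family closed under taking subsets. Now $\operatorname{opt}$ maximizes over feasible sets, and $k$ is an upper bound on their size.

Under a budget constraint, we cannot round costs as we rounded sizes, since a slight excess may force us to drop a valuable element. The order in Lemma 10 lets us use only substitutes that cost no more than the sets they replace.

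**Theorem 12.** *Under a budget constraint with non-negative costs, every instance has a randomized $(\rho-4\epsilon)$-summary of size $2^{O(1/\epsilon^2)}(k+\tau)$.*

*Proof.* As in Theorem 5, fix a distribution of $Z$ and let $V=\mathbb E\operatorname{opt}(N-Z)$. We may assume $V>0$. Set $T=\lceil7/\epsilon\rceil L$, and let $K$ contain the elements deleted with probability more than $\epsilon/T$. By Lemma 1(ii), feasible subsets of $N-K$ have value at most $2V$.

For each $Z$, split an optimal set into $B\subseteq K$ and $A\subseteq N-K$. Start a list with the empty set, and scan the scenarios in non-decreasing order of the cost of $A$. Append $A$ unless some listed set $A'$ already satisfies
$$f(A'\cup B)\ge(\rho-\epsilon)f(A\cup B)-\epsilon V.\tag{7}$$

Whenever $A$ is appended, (7) fails for $A'=\emptyset$, so $0<f(A\cup B)<2V/(1-\rho)<7V$. By Lemma 10, fewer than $L$ of these values lie in any interval of length $\epsilon V$. Hence at most $T$ sets are appended. Let $W$ be their union together with $K$, so that $|W|\le Tk+T\tau/\epsilon$.

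Every scenario has a listed set $A'$ that satisfies (7) and costs no more than $A$. The set $(A'-Z)\cup B\subseteq W-Z$ is then feasible. By (2) and Lemma 1(ii), summed over the list, deletions cost at most $T\cdot(\epsilon/T)\cdot2V$ in expectation. The expected value is thus at least $(\rho-4\epsilon)V$. ∎

Theorem 2 shows that this ratio is optimal, since cardinality is a special budget constraint. In a general independence system no substitute need be compatible with $B$, and the threshold falls to $1/2$.

**Theorem 13.** *Every independence system admits a randomized $\frac{1-\epsilon}2$-summary of size $k+\tau/\epsilon$. Conversely, let $q=\lceil1/\epsilon\rceil$ and $r=\lfloor\min\{k/2,\tau/q\}\rfloor\ge1$. There is an instance in which randomized summaries of size at most $\epsilon\exp(2\epsilon^2r)$ have ratio at most $1/2+2\epsilon$.*

*Proof.* Fix a distribution of $Z$, and let $K$ contain the elements deleted with probability more than $\epsilon$. Store $K$ and an optimal set $A^*$ of $N-K$. With $A$ and $B$ as before, both $A^*-Z$ and $B$ are feasible subsets of $W-Z$, and $f(A^*)\ge f(A)$. Lemma 1(ii) gives
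$$2\,\mathbb E\operatorname{opt}(W-Z)\ge(1-\epsilon)f(A^*)+\mathbb E f(B)\ge(1-\epsilon)\mathbb E f(A\cup B).$$
The minimax theorem proves the first claim. The second is proved in Appendix A.2. ∎

For matroids, this improves the ratio $1/3-\epsilon$ that [5] obtains with unlimited time.

## 5 Conclusion, Open Problems and Further Work

Under a cardinality constraint, the threshold for deletion-robust summaries is $(1+1/e)/2$. Deterministic summaries of linear size approach it against an adversary who sees them. Randomized summaries of subexponential size cannot exceed it by a constant, even against an oblivious adversary.

Three questions are left unanswered here. First, what ratio can be reached in polynomial time? By the proof of Theorem 9, any improvement to the protocol in Lemma 8 carries over with linear size. Second, can the dependence on $\epsilon$ in Theorem 11 be made polynomial, as it is in Theorem 5? Third, where between $1/2$ and $\rho$ does the threshold for matroids lie?

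## A Appendix

### A.1 A tight function for Corollary 4

Let $\xi$ be a Poisson variable with mean $1$. Put $t_a=\frac12\Pr[\xi\ge a]$ and $u_a=\sum_{i\ge a}t_i$. Then $u_0=1$, $u_1=1/2$ and $u_2=1/(2e)$. Since $\mathbb E[\xi\mathbf 1_{\xi\ge a+1}]=\Pr[\xi\ge a]$, we have
$$u_{a+1}=\tfrac12\mathbb E\max\{\xi-a,0\}=t_a-at_{a+1}.\tag{8}$$
Define a symmetric array $h$ by $h(a,b)=u_a-bu_{a+1}$ for $a\ge b$. In particular, $h(0,0)=1$ and $h(1,1)=1-\rho$. Its decrements are
$$\delta(a,b):=h(a,b)-h(a,b+1)=\begin{cases}u_{a+1},&b\le a,\\ t_b-at_{b+1},&b\ge a,\end{cases}$$
where the two expressions agree at $b=a$ by (8).

**Lemma 14.** *Both $h$ and $\delta$ are non-negative and non-increasing in each argument. Moreover, $h(a+1,b)\le\delta(a,b)$.*

*Proof.* Both expressions for $\delta$ are non-increasing in $a$. The first is constant in $b$, and for $b\ge a$,
$$\delta(a,b)-\delta(a,b+1)=\tfrac12\Pr[\xi=b]\left(1-\frac a{b+1}\right)\ge0 .$$
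As $b\to\infty$, both $\delta(a,b)$ and $h(a,b)$ tend to $0$. Hence $\delta\ge0$, and so $h$ is non-increasing and non-negative.

For the last claim, if $b\le a$ then $h(a+1,b)\le u_{a+1}=\delta(a,b)$. If $b\ge a+1$, then
$$h(a+1,b)=t_b-au_{b+1}\le t_b-at_{b+1}=\delta(a,b).\qquad∎$$

Take elements $x_1,\dots,x_q,y_1,\dots,y_q$, and call $\{x_c,y_c\}$ a matched pair. Set $g(S)=1$ if $S$ contains a matched pair. Otherwise set $g(S)=1-h(a_S,b_S)$, where $a_S$ and $b_S$ count the $x$'s and the $y$'s in $S$. An unmatched pair $\{x_c,y_{c'}\}$ has value $\rho$.

**Lemma 15.** *The function $g$ is monotone submodular, with values in $[0,1]$.*

*Proof.* The range and monotonicity follow from Lemma 14. By symmetry, it remains to compare the marginal values of $y_c$ on sets $S\subseteq T$ with $y_c\notin T$. If $T$ contains a matched pair, the marginal on $T$ is zero. Otherwise there are three cases.

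- If $x_c\notin T$, the required inequality is $\delta(a_T,b_T)\le\delta(a_S,b_S)$.
- If $x_c\in S$, it is $h(a_T,b_T)\le h(a_S,b_S)$.
- If $x_c\in T-S$, it follows from $h(a_T,b_T)\le h(a_S+1,b_S)\le\delta(a_S,b_S)$.

All three hold by Lemma 14. ∎

### A.2 Proofs of the impossibility results

*Proof of Theorem 2.* Let $k'=k-r\ge(1-\epsilon)k$. The ground set contains a *selector* $s_{j,c}$ for each $j\in[r]$ and $c\in[q]$. For each word $\omega\in[q]^r$, it also contains $k'$ elements with label $\omega$.

For a set $S$, let $n_{j,c}(S)$ count its labelled elements whose label has symbol $c$ in position $j$. Put $p_{j,c}(S)=\min\{1,n_{j,c}(S)/k'\}$. Let the random set $R_j(S)$ contain $y_c$ exactly when $s_{j,c}\in S$, and contain each $x_c$ independently with probability $p_{j,c}(S)$. Define
$$f(S)=\frac1r\sum_{j=1}^r\mathbb E\,g(R_j(S)).$$

Each summand is an evaluation of the multilinear extension of $g$. Adding an element to $S$ raises at most one coordinate, by an amount that does not increase as $S$ grows. By Lemma 15, the partial derivative in that coordinate is non-negative and does not increase as $S$ grows. Hence $f$ is monotone submodular.

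For a word $\omega$, let $Z_\omega=\{s_{j,c}:c\ne\omega_j\}$. Then $|Z_\omega|\le rq\le\tau$. The $r$ surviving selectors and the $k'$ elements labelled $\omega$ together have value $1$, so $\operatorname{opt}(N-Z_\omega)=1$.

Fix $W$ with $|W|\le\epsilon\exp(2\epsilon^2r)$, and draw $\omega$ uniformly. Call $\omega$ *far* if it agrees with each label occurring in $W$ in at most $2\epsilon r$ positions. Since $1/q\le\epsilon$, Hoeffding's inequality and a union bound show that $\omega$ is far with probability at least $1-\epsilon$.

Suppose that $\omega$ is far, and let $S\subseteq W-Z_\omega$ have at most $k$ elements. Let $\xi_j$ count the elements $x_c\in R_j(S)$ with $c\ne\omega_j$. Then $\mathbb E\xi_j\le k/k'\le1+2\epsilon$. The only $y$ that can occur in $R_j(S)$ is $y_{\omega_j}$, and adding it cannot reduce the value. Therefore
$$\mathbb E\,g(R_j(S))\le p_{j,\omega_j}(S)+1-\mathbb E\,h(\xi_j,1).$$
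By Lemma 14 and symmetry, $h(a,1)$ is convex in $a$, so $h(a,1)\ge h(1,1)-(a-1)u_2$. This gives $\mathbb E\,h(\xi_j,1)\ge1-\rho-\epsilon$. Since $\omega$ is far, the average of $p_{j,\omega_j}(S)$ over $j$ is at most $2\epsilon k/k'\le3\epsilon$. Thus $f(S)\le\rho+4\epsilon$.

It follows that $\mathbb E_\omega\operatorname{opt}(W-Z_\omega)\le\rho+5\epsilon$ for every such $W$. Averaging over a random $W$, we find a fixed $\omega$ with $\mathbb E_W\operatorname{opt}(W-Z_\omega)\le\rho+5\epsilon$. ∎

*Proof of the second claim of Theorem 13.* Use the same selectors and the same sets $Z_\omega$, now with $r$ labelled elements for each word, and let $f(S)=|S|$. Let $O_\omega$ consist of the elements labelled $\omega$ and the selectors $s_{j,\omega_j}$. A set is feasible if it is contained in some $O_\omega$. Then $\operatorname{opt}(N-Z_\omega)=2r\le k$.

A feasible subset of $W-Z_\omega$ with no labelled element has size at most $r$. If it contains an element labelled $\omega'$, it lies in $O_{\omega'}$, and so has size at most $r+2\epsilon r$ when $\omega$ is far. Since $\omega$ is far with probability at least $1-\epsilon$, the same averaging bounds the ratio by $1/2+2\epsilon$. ∎
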